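\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[A characterization of Schauder estimates for KFP operators]{A necessary and sufficient condition for Schauder estimates for Kolmogorov-Fokker-Planck operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

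\begin{abstract}
Let
\[
\LL u=\sum_{i,j=1}^q a_{ij}\de^2_{x_ix_j}u+\sum_{i=1}^q a_i\de_{x_i}u+a_0u+\langle Bx,\nabla u\rangle-\de_tu,\qquad (x,t)\in\R^{N+1},
\]
have bounded measurable coefficients, with $(a_{ij})$ uniformly positive on $\R^q$ and $B$ satisfying H\"ormander's condition. For each $\alpha\in(0,1)$ we determine exactly when the Cauchy problem for $\LL$, with arbitrary initial time, obeys a $C^\alpha$ estimate for $\de^2_{x_ix_j}u$, either in space or in space and time. The condition is a finite difference bound on the integrals of the coefficients along the drift. Under this condition we prove global Schauder estimates, existence and uniqueness, for the optimal class of right-hand sides. The condition is strictly weaker than H\"older continuity in space, even for uniformly parabolic operators. In the degenerate case it admits coefficients which are merely measurable in the nondiffusive variables.
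\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The problem and its context}

For $1\le q\le N$, we study the Kolmogorov-Fokker-Planck (KFP) operator
\begin{equation}\label{L}
\LL u=\sum_{i,j=1}^q a_{ij}(x,t)\de^2_{x_ix_j}u+\sum_{i=1}^q a_i(x,t)\de_{x_i}u+a_0(x,t)u+Yu
\end{equation}
in $\R^{N+1}$, with drift
\[
Yu=\langle Bx,\nabla u\rangle-\de_tu .
\]
Two hypotheses are in force throughout.

\begin{itemize}
\item[\textbf{(H1)}] The coefficients are bounded and measurable. The matrix $(a_{ij})$ is symmetric, with eigenvalues in $[\nu,\nu^{-1}]$ for some $\nu\in(0,1]$.
\item[\textbf{(H2)}] There are integers $q=m_0\ge m_1\ge\dots\ge m_k\ge1$, with sum $N$, such that the constant matrix $B$ has the form
\[
B=\begin{pmatrix}
*&*&\cdots&*&*\\
B_1&*&\cdots&*&*\\
0&B_2&\cdots&*&*\\
\vdots&\vdots&\ddots&\vdots&\vdots\\
0&0&\cdots&B_k&*
\end{pmatrix}.
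\]
Here $B_j$ is $m_j\times m_{j-1}$ of rank $m_j$, and the blocks $*$ are arbitrary.
\end{itemize}

Up to a linear change of variables, (H2) is H\"ormander's condition \cite{Ho} for $\de_{x_1},\dots,\de_{x_q},Y$; see Lanconelli-Polidoro \cite{LP}. The basic example is the kinetic one, where $x=(v,y)\in\R^q\times\R^q$ and $Y=\langle v,\nabla_y\rangle-\de_t$.

For uniformly parabolic operators ($q=N$), Brandt \cite{Br} and Knerr \cite{Kn} showed that Schauder estimates need no regularity of the coefficients in time. In the degenerate case, early results are due, among others, to Lunardi \cite{Lu}, Di Francesco-Polidoro \cite{DP} and Priola \cite{Pr}. Coefficients measurable in time and H\"older continuous in space were treated by Chaudru de Raynal-Honor\'e-Menozzi \cite{CHM}, who allow nonlinear drifts, by Henderson-Wang \cite{HW}, and by Biagi-Bramanti \cite{BB}.

The paper \cite{BB} is our starting point. When the blocks $*$ and the lower order terms vanish, it gives the estimate
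\begin{equation}\label{BB}
\sum_{i,j=1}^q\|\de^2_{x_ix_j}u\|_{C^\alpha_x}+\|Yu\|_{C^\alpha_x}+\sum_{i=1}^q\|\de_{x_i}u\|_{C^\alpha}+\|u\|_{C^\alpha}
\le c\big\{\|\LL u\|_{C^\alpha_x}+\|u\|_\infty\big\}
\end{equation}
on $\R^N\times(-\infty,T)$, and a local modulus of continuity in time for $\de^2_{x_ix_j}u$. Global estimates with the optimal regularity along $Y$ were then proved by Dong-Yastrzhembskiy \cite{DY} in the kinetic case. Lucertini-Pagliarani-Pascucci \cite{LPP} proved them under (H2), for coefficients with H\"older exponent larger than $\alpha$. Dini continuous coefficients are studied in \cite{PRS,BBS}.

All these results assume a modulus of continuity in every space variable. Henderson and Wang conjectured that, in the kinetic case, H\"older continuity in $v$ alone is enough \cite[Conjecture 1.3]{HW}. This was recently disproved by Dong and Wang \cite{DW}. It remains to understand which regularity is really needed.

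We answer this question with a condition which is both necessary and sufficient. It concerns only the integrals of the coefficients along the curves of $Y$, and for the estimate in space it can be tested with increments in $x_1,\dots,x_q$ alone. Thus regularity in the velocity is the right hypothesis after all, provided it is imposed on these integrals. To our knowledge, both sufficiency and necessity are new even for $q=N$ and $B=0$.

\subsection{Assumptions and main results}

Set $q_i=2j+1$ if $x_i$ belongs to the block of size $m_j$, and let
\begin{gather*}
D_0(r)=\operatorname{diag}(r^{q_1},\dots,r^{q_N}),\qquad \|x\|=\sum_{i=1}^N|x_i|^{1/q_i},\qquad E(t)=e^{-tB},\\
d((x,t),(y,s))=\|x-E(t-s)y\|+|t-s|^{1/2}.
\end{gather*}
Note that $\|\cdot\|$ is subadditive. We write $V=\R^q\times\{0\}$ for the space of diffusive directions. The order of a multi-index $\gamma$ is $\omega(\gamma)=\sum q_i\gamma_i$. The letter $\beta$ is reserved for multi-indices of order at most $2$, so that
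\[
\LL=\sum_\beta a_\beta\de^\beta+Y.
\]
Differences $\Delta_hF=F(\cdot+h)-F$ always act on the space variables. We work on strips
\[
S=S_{\tau,T}=\R^N\times(\tau,T),\qquad-\infty\le\tau<T\le+\infty,
\]
and we fix $\alpha\in(0,1)$.

\begin{definition}
For $f:S\to\R$, let
\begin{gather*}
|f|_{C^\alpha_x}=\operatorname*{ess\,sup}_t\,\sup_{h\ne0}\frac{\|\Delta_hf(\cdot,t)\|_\infty}{\|h\|^\alpha},\qquad
|f|_{C^\alpha}=\sup_{\xi\ne\xi'}\frac{|f(\xi)-f(\xi')|}{d(\xi,\xi')^\alpha},\\
|f|_{Y,\mu}=\sup_{x,\ 0<t-s\le1}\frac{|f(x,t)-f(E(s-t)x,s)|}{(t-s)^{\mu/2}}.
\end{gather*}
The norms of $C^\alpha_x(S)$ and $C^\alpha(S)$ are obtained by adding $\|f\|_\infty$. For $F\in L^\infty(\R^N)$ and $0<\mu<3$, let
\[
\Omega_n(F,r)=\sup_{\|h\|\le r}\|\Delta_h^nF\|_\infty,\qquad |F|_\mu=\sup_{r>0}\frac{\Omega_3(F,r)}{r^\mu},\qquad\|F\|_\mu=\|F\|_\infty+|F|_\mu .
\]
We write $F\in\mathcal C^\mu$ if $\|F\|_\mu<\infty$.
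\end{definition}

For continuous $f$, the triangle inequality shows that $\|f\|_{C^\alpha}$ is equivalent to $\|f\|_{C^\alpha_x}+|f|_{Y,\alpha}$. For noninteger $\mu$, $\mathcal C^\mu$ is the anisotropic H\"older space of \cite{Lu}; see \cite[Section 2]{Pr}.

The next classes will replace $C^\alpha_x$.

\begin{definition}\label{def:A}
The \emph{drift integral} of $f\in L^\infty(S)$ is
\[
I_{s,t}f(x)=\int_s^tf(E(\sigma-t)x,\sigma)\,d\sigma,
\]
regarded as an element of $L^\infty(\R^N)$. For $m=1,2,3$, let $[f]_m$ be the least $K\in[0,\infty]$ such that
\begin{equation}\label{A}
\|\Delta_h^mI_{s,t}f\|_\infty\le Kr^{2+\alpha}\quad\text{whenever}\quad\|h\|\le r\le1,\quad0<t-s\le r^2 .
\end{equation}
We denote by $\A^\alpha_m(S)$ the Banach space with norm $\|f\|_{\A^\alpha_m}=\|f\|_\infty+[f]_m$.
\end{definition}

One has
\[
C^\alpha_x\subset\A^\alpha_1\subset\A^\alpha_2\subset\A^\alpha_3,
\]
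the first inclusion by Lemma \ref{lem:geom}(a). All three inclusions are strict already for $N=q=1$, $B=0$; see \S\,\ref{sec:ex}.

\begin{definition}
As in \cite{BB}, $\mathcal S^0(S)$ consists of the functions $u\in C(\overline S)$ for which $Yu$ and all the $\de^\beta u$, including $u$, belong to $L^\infty(S)$. Derivatives are taken in the sense of distributions. We measure three levels of regularity, with $i,j$ running from $1$ to $q$:
\begin{align*}
H_3(u)&=\|u\|_\infty+\textstyle\sum_{i,j}\|\de^2_{x_ix_j}u\|_{C^\alpha_x},\\
H_2(u)&=\|u\|_\infty+\textstyle\sum_{i,j}\|\de^2_{x_ix_j}u\|_{C^\alpha},\\
H_1(u)&=H_2(u)+\textstyle\sum_i|\de_{x_i}u|_{Y,1+\alpha}.
\end{align*}
Finally, $\X$ is the Banach space of the $u\in\mathcal S^0(S)$ with
\[
\|u\|_\X=\sup_t\|u(\cdot,t)\|_{2+\alpha}+\|Yu\|_\infty<\infty .
\]
\end{definition}

Our two main results follow.

\begin{theorem}[Schauder estimates]\label{thm:suff}
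Assume \emph{(H1), (H2)} on $S$. Let $m\in\{1,2,3\}$ and suppose that $\|a_\beta\|_{\A^\alpha_m}\le\Lambda$ for all $\beta$.
\begin{enumerate}
\item There is $c=c(\alpha,B,\nu,\Lambda)$ such that every $u\in\mathcal S^0(S)$ satisfies
\begin{multline*}
H_m(u)+\|u\|_\X+\|Yu\|_{\A^\alpha_m}+\sum_{i=1}^q\|\de_{x_i}u\|_{C^\alpha}+\|u\|_{C^\alpha}\\
\le c\big\{\|\LL u\|_{\A^\alpha_m}+\|u\|_\infty+\|u(\cdot,\tau)\|_{2+\alpha}\big\}.
\end{multline*}
The last term is absent if $\tau=-\infty$. In particular, the left-hand side is finite whenever the right-hand side is.
\item If $\tau,T$ are finite, $f\in\A^\alpha_m(S)$ and $g\in\mathcal C^{2+\alpha}$, the problem
\begin{equation}\label{CP}
\LL u=f\ \text{ in }S,\qquad u(\cdot,\tau)=g
\end{equation}
has exactly one solution in $\mathcal S^0(S)$. It satisfies the estimate in \emph{(1)} without $\|u\|_\infty$ on the right, with $c$ depending also on $T-\tau$.
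\end{enumerate}
\end{theorem}

\begin{theorem}[Characterization]\label{thm:char}
Assume \emph{(H1), (H2)} on $\R^{N+1}$ and let $m\in\{1,2,3\}$. The following are equivalent.
\begin{itemize}
\item[(i)] All the coefficients belong to $\A^\alpha_m(\R^{N+1})$.
\item[(ii)] There is $C$ such that, for all $\tau\in\R$, $f\in C^\alpha_x(S_{\tau,\tau+1})$ and $g\in\mathcal C^{2+\alpha}$, problem \eqref{CP} has a solution $u\in\mathcal S^0(S_{\tau,\tau+1})$ with
\[
H_m(u)\le C\big\{\|f\|_{C^\alpha_x}+\|g\|_{2+\alpha}\big\}.
\]
\item[(iii)] There is $C$ such that, for all $\tau\in\R$ and $g\in C_0^\infty(\R^N)$, problem \eqref{CP} with $f=0$ has a solution $u\in\mathcal S^0(S_{\tau,\tau+1})$ with
\[
H_m(u)\le C\max_{|\gamma|\le3}\|\de^\gamma g\|_\infty .
\]
\end{itemize}
For $m=3$ they are also equivalent to:
\begin{itemize}
\item[(iv)] Each coefficient satisfies \eqref{A}, with some finite $K$, for the increments $h\in V$.
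\end{itemize}
\end{theorem}

For the simplest degenerate operator the criterion becomes very explicit.

\begin{corollary}\label{cor}
Let $\LL=a(v,y)\de_v^2+v\de_y-\de_t$ in $\R^3$, where $\nu\le a\le\nu^{-1}$, $a$ is measurable in $y$, and $|a(v,y)-a(v',y)|\le K|v-v'|^\alpha$ for all $v,v',y$. Then, for each $m$, statement \emph{(ii)} of Theorem \ref{thm:char} holds if and only if the single function $a(0,\cdot)$ agrees a.e.\ with a H\"older continuous function of exponent $\alpha/3$.
\end{corollary}

For instance, all our estimates hold for $a=2+b(y)\sin v$, where $b$ is an arbitrary measurable function with $|b|\le1$.

\begin{remark}
(i) If the coefficients and $\LL u$ are in $C^\alpha_x$, Theorem \ref{thm:suff} applies with $m=1$, and the equation then bounds $\|Yu\|_{C^\alpha_x}$. We recover \eqref{BB}, together with the global intrinsic bounds on $\de_{x_i}u$ and $\de^2_{x_ix_j}u$ of \cite{DY,LPP}. This holds for every $B$ in (H2), with no loss in the exponent, and with no H\"older assumption on $u$.

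(ii) The class of right-hand sides cannot be enlarged. Under the hypotheses of Theorem \ref{thm:suff}, if $u\in\X$ and $H_m(u)<\infty$, then $\LL u\in\A^\alpha_m$ by Lemma \ref{lem:prod} and Proposition \ref{prop:time}.

(iii) Our proof of necessity uses arbitrary initial times, and we make no such claim for an inequality on $\R^N\times(-\infty,T)$ alone. We do not treat the nonlinear drifts of \cite{CHM} or the weighted estimates for rough initial data of \cite{LPP}.
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:prel} collects facts on finite differences and on $\mathcal S^0$. In \S\,\ref{sec:model} we estimate third differences of $u$ for operators with coefficients $a_{ij}(t)$, using only a weak norm of the right-hand side. Theorem \ref{thm:suff} is proved in \S\,\ref{sec:suff}, Theorem \ref{thm:char} in \S\,\ref{sec:nec}, and Corollary \ref{cor} in \S\,\ref{sec:ex}.

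The usual perturbation argument is not available, because the oscillation of our coefficients need not be small on small sets. Instead, we split a coefficient into a part which varies slowly in space and a part with small drift integrals. The second part is integrated by parts along $Y$. This costs only $\|Yu\|_\infty$ and similar quantities, which are of lower order in a Schauder estimate.

Several tools are borrowed. The Gaussian kernel for coefficients $a_{ij}(t)$ is a regularized version of the one in \cite{BP,BB}. Freezing along the drift is used in \cite{CHM,DY,LPP}, third differences in \cite{Pr}, and dyadic decompositions for kinetic Schauder estimates in \cite{HWZ}. The splitting of products in \S\,\ref{sec:suff} is in the spirit of Bony's paraproduct \cite{Bo}, and Lemma \ref{lem:hor} is an elementary form of H\"ormander's transfer of regularity \cite{Ho}. The idea of assuming regularity only for integrals of a function along curves appears, for ordinary differential equations, in Catellier-Gubinelli \cite{CG}.

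\section{Preliminaries}\label{sec:prel}

Unless otherwise stated, $c$ and the constants in $O(\cdot)$ depend only on $\alpha,B,\nu,\Lambda$ and on the indices $n,\mu,\gamma$ involved. In particular, they do not depend on $\tau,T$.

\subsection{The drift}

For $0<r\le1$ put $B^{(r)}=r^2D_0(1/r)BD_0(r)$. By (H2), these matrices are bounded. As $r\to0$ they converge to the matrix $B^{(0)}$ obtained from $B$ by deleting the blocks $*$. Moreover,
\begin{equation}\label{scal}
D_0(1/r)E(r^2\theta)D_0(r)=\exp(-\theta B^{(r)}).
\end{equation}

\begin{lemma}\label{lem:geom}
There are $r_0\in(0,1]$ and $n_0\in\mathbb N$, depending only on $B$, such that the following hold.
\begin{itemize}
\item[(a)] If $0<r\le1$ and $|\theta|\le r^2$, then $|E(\theta)_{pl}|\le cr^{q_p-q_l}$. Hence $\|E(\theta)h\|\le cr$ for $\|h\|\le3r$.
\item[(b)] If $\|h\|\le r\le r_0$, then for either choice of sign one can write $h=n_0\sum_{l=0}^kE(\pm\theta_l)v_l$, with $0\le\theta_l\le r^2$, $v_l\in V$ and $\|v_l\|\le r$.
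\item[(c)] If $r\le r_0$ and $\Pi$ is the orthogonal projection on $V$, then
\[
\int_0^1\exp(-\theta B^{(r)})\,\Pi\,\exp(-\theta B^{(r)})^T\,d\theta\ge c^{-1}\mathrm{Id}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{scal}. Suppose that $z$ is orthogonal to $\exp(-\theta B^{(0)})V$ for $k+1$ values of $\theta$. Since this exponential is a polynomial of degree at most $k$, $z$ is orthogonal to every $(B^{(0)})^jV$. By the rank assumption these are the coordinate blocks, so $z=0$.

Therefore, at $r=0$, the matrix in (c) is positive definite and the map
\[
V^{k+1}\ni(v_0,\dots,v_k)\mapsto\sum_{l=0}^k\exp\Big(\mp\frac l{k+1}B^{(r)}\Big)v_l\in\R^N
\]
is onto. By continuity, for small $r$ we get (c) and a uniformly bounded right inverse of this map. Apply the right inverse to $D_0(1/r)h$ and use \eqref{scal} to obtain (b).
\end{proof}

Given a \emph{base time} $t$, we straighten the drift by setting
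\[
\wt f(y,\sigma)=f(E(\sigma-t)y,\sigma),\qquad\text{so that}\qquad I_{s,t}f(y)=\int_s^t\wt f(y,\sigma)\,d\sigma .
\]
For $u\in\mathcal S^0$ we have $\de_\sigma\wt u=-\wt{Yu}$. Thus $\wt u$ is Lipschitz in $\sigma$, and
\begin{equation}\label{FTC}
u(x,t)-u(E(s-t)x,s)=-I_{s,t}(Yu)(x)\qquad\text{for a.e. }x.
\end{equation}
We shall often integrate by parts in time. For bounded $\psi$ and Lipschitz $\varphi$,
\begin{equation}\label{Abel}
\int_s^t\psi\varphi\,d\sigma=\varphi(s)\int_s^t\psi+\int_s^t\varphi'(\sigma)\Big(\int_\sigma^t\psi\Big)d\sigma .
\end{equation}
This will be used for fixed $y$. The primitives $\int_\sigma^t\psi$ are continuous in $\sigma$. Hence a bound on them in $L^\infty(dy)$, valid for each $\sigma$, holds for a.e.\ $y$ simultaneously for all $\sigma$.

\subsection{Finite differences and mollifiers}

Let $p\in\{1,\infty\}$, and suppose that $\|\de^\gamma G\|_{L^p}\le Kr^{-\omega(\gamma)}$ for $|\gamma|=n$. Since $\Delta^n_hG$ is an average of translates of $\langle h,\nabla\rangle^nG$,
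\begin{equation}\label{Bern}
\|\Delta_h^nG\|_{L^p}\le cK(\|h\|/r)^n\qquad\text{for }\|h\|\le r.
\end{equation}
If also $\|G\|_{L^p}\le K$, this holds for every $h$.

Fix a nonnegative $\eta\in C_0^\infty(\{\|z\|<1\})$ with integral $1$. For any kernel $\Psi$ we write $\Psi_r(z)=\Psi(D_0(1/r)z)/\det D_0(r)$. The next two lemmas are anisotropic versions of classical facts of approximation theory.

\begin{lemma}\label{lem:moll}
For each $n\ge3$ there is $\Psi\in C_0^\infty(\R^N)$, with integral $1$, such that $P_rF=F*\Psi_r$ has the following properties for $F\in L^\infty$ and $r>0$.
\begin{itemize}
\item[(a)] $\|F-P_rF\|_\infty\le c\,\Omega_n(F,r)$.
\item[(b)] $\|\de^\gamma(P_r-P_{2r})F\|_\infty\le cr^{-\omega(\gamma)}\Omega_n(F,2r)$ for every $\gamma$.
\item[(c)] If $\mu<3$ and $\Omega_n(F,2^jr)\le2^{j\mu}K$ for all $j\ge0$, then
\[
\|\de^\gamma P_rF\|_\infty\le cKr^{-\omega(\gamma)}\quad\text{for }\omega(\gamma)\ge3,\qquad\Omega_3(F,r)\le cK.
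\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $J_rF=F-(-1)^n\int\Delta_z^nF\,\eta_r(z)\,dz$. The untranslated term cancels, so $J_rF=F*\Phi_r$ for some $\Phi\in C_0^\infty$ with integral $1$. Clearly $\|F-J_rF\|_\infty\le\Omega_n(F,r)$. Take $P_r=J_r^2$. Then (a) and (b) follow from
\[
1-P_r=(1+J_r)(1-J_r),\qquad P_r-P_{2r}=(J_r+J_{2r})(J_r-J_{2r}),
\]
where in (b) the derivatives fall on the first factor.

For (c), sum (b) over the scales $2^jr$, noting that $\de^\gamma P_RF\to0$ as $R\to\infty$. This gives the first bound. The second follows from (a) and from \eqref{Bern} applied to $P_rF$.
\end{proof}

From now on $P_r$ denotes the operator corresponding to $n=3$, acting on the space variables.

\begin{lemma}\label{lem:Zyg}
If $\omega(\beta)+\alpha\le\mu<3$, then $\|\de^\beta F\|_{C^\alpha_x}\le c\|F\|_\mu$. Moreover, for $F\in\mathcal C^{2+\alpha}$ and $\e>0$,
\begin{gather}
\Big|F(x+h)-\sum_\beta\de^\beta F(x)\frac{h^\beta}{\beta!}\Big|\le c\|F\|_{2+\alpha}\|h\|^{2+\alpha},\label{Taylor}\\
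|F|_2+\sum_\beta\|\de^\beta F\|_\infty\le\e\|F\|_{2+\alpha}+C_\e\|F\|_\infty .\label{interp}
\end{gather}
\end{lemma}

\begin{proof}
Write $F=P_1F+\sum_{j\ge1}G_j$, with $G_j=(P_{2^{-j}}-P_{2^{1-j}})F$. By Lemma \ref{lem:moll}(b) and \eqref{Bern},
\[
\|\de^\beta G_j\|_\infty\le c|F|_\mu2^{-j\alpha},\qquad\|\Delta_h\de^\beta G_j\|_\infty\le c|F|_\mu2^{-j\alpha}\min(1,2^j\|h\|).
\]
Summation gives the first assertion. In the same way,
\begin{equation}\label{tail}
\|\de^\beta(F-P_rF)\|_\infty\le c|F|_{2+\alpha}r^{2+\alpha-\omega(\beta)}.
\end{equation}
For \eqref{Taylor}, take $r=\|h\|$. Use \eqref{tail} for $F-P_rF$, and the ordinary second order Taylor formula for $P_rF$. In the latter, all the terms not displayed in \eqref{Taylor} have order at least $3$, so Lemma \ref{lem:moll}(c) bounds them.

Finally, \eqref{interp} follows, for small $r$, from \eqref{tail} and the elementary bounds $\|\de^\beta P_rF\|_\infty\le cr^{-2}\|F\|_\infty$ and $|F|_2\le r^\alpha|F|_{2+\alpha}+8r^{-2}\|F\|_\infty$.
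\end{proof}

\begin{lemma}\label{lem:hor}
Let $F\in L^\infty(\R^N)$, $0<\mu<3$, $r>0$ and $0<\rho_0\le1$. Suppose that for each $\rho$ with $r\le\rho\le\rho_0$ there is a choice of sign such that
\[
\|\Delta^3_{E(\pm\theta)v}F\|_\infty\le K\rho^\mu\qquad\text{for }0\le\theta\le\rho^2,\ v\in V,\ \|v\|\le\rho .
\]
Then $\Omega_3(F,r)\le c(K+\|F\|_\infty)r^\mu$, with $c$ depending also on $\rho_0$.
\end{lemma}

\begin{proof}
Let $r\le\rho\le\min(\rho_0,r_0)$ and $\|h\|\le\rho$. By Lemma \ref{lem:geom}(b), $\Delta_h$ is a sum of $n_0(k+1)$ translates of operators $\Delta_{z_0},\dots,\Delta_{z_k}$, where each $z_l$ is one of the increments in the hypothesis. Take $n=2k+3$. Every term in the expansion of $\Delta_h^n$ contains a factor $\Delta^3_{z_l}$. Hence
\[
\Omega_n(F,\rho)\le c(K+\|F\|_\infty)\rho^\mu .
\]
This is trivially true for $\rho\ge\min(\rho_0,r_0)$ as well. Now apply Lemma \ref{lem:moll}(c).
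\end{proof}

\subsection{Some properties of functions in $\mathcal S^0$}

The following quantity collects the lower order terms of our estimates:
\[
\NN(u)=\|Yu\|_\infty+\sum_\beta\|\de^\beta u\|_\infty+\sup_t|u(\cdot,t)|_2 .
\]
By Lemma \ref{lem:Zyg},
\begin{equation}\label{low}
\|\de^\beta u\|_{C^\alpha_x}\le c\,\NN(u)\quad\text{if }\omega(\beta)\le1,\qquad\qquad\NN(u)\le c\|u\|_\X .
\end{equation}

\begin{lemma}\label{lem:S0}
Let $u\in\mathcal S^0(S)$.
\begin{itemize}
\item[(a)] $\NN(u)\le C\{\|Yu\|_\infty+\sum_\beta\|\de^\beta u\|_\infty\}<\infty$, where $C$ depends on $B$ and $\min(T-\tau,1)$.
\item[(b)] If $w=\de^\beta u$ and $0<R\le1$, then $\|P_Rw\|_\infty+R^2\|YP_Rw\|_\infty\le c\,\NN(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\rho^2\le\min(T-\tau,1)/2$. One of the intervals $[t-\rho^2,t]$ and $[t,t+\rho^2]$ lies in $[\tau,T]$. For $t'$ in that interval and $v\in V$ with $\|v\|\le\rho$, \eqref{FTC} gives
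\begin{align*}
\|\Delta^3_{E(t-t')v}u(\cdot,t)\|_\infty&\le\|\Delta_v^3u(\cdot,t')\|_\infty+8\rho^2\|Yu\|_\infty\\
&\le c\rho^2\Big\{\sum_\beta\|\de^\beta u\|_\infty+\|Yu\|_\infty\Big\}.
\end{align*}
Apply Lemma \ref{lem:hor} with $\mu=2$.

(b) Writing $Bx=B(x-z)+Bz$ inside the convolution, we find
\[
YP_Rw=w*\operatorname{div}(Bz\,\Psi_R)+\de^\beta P_RYu+P_R[Y,\de^\beta]u .
\]
The first kernel equals $R^{-2}(\operatorname{div}(B^{(R)}z\,\Psi))_R$, so its $L^1$ norm is $O(R^{-2})$. The second term is $O(R^{-2}\|Yu\|_\infty)$.

Since $BV$ lies in the first two blocks, $[Y,\de^\beta]$ is a constant linear combination of derivatives $\de^\gamma$ with $\omega(\gamma)\le4$. If $\omega(\gamma)\le2$, then $|\de^\gamma P_Ru|\le c\,\NN(u)$. Otherwise, Lemma \ref{lem:moll}(c) gives $|\de^\gamma P_Ru|\le cR^{2-\omega(\gamma)}\NN(u)\le cR^{-2}\NN(u)$.
\end{proof}

\begin{lemma}[Products]\label{lem:prod}
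Let $a\in L^\infty(S)$, $u\in\mathcal S^0(S)$, $w=\de^\beta u\in C^\alpha_x$ and $m\in\{1,2,3\}$. For $\|h\|\le r\le R\le1$ and $0<t-s\le r^2$,
\begin{equation}\label{prod}
\Delta_h^mI_{s,t}(aw)=\int_s^t\Delta_h^m\wt a(\cdot,\sigma)\,\wt{P_Rw}(\cdot,\sigma)\,d\sigma+O\big(\|a\|_\infty|w|_{C^\alpha_x}R^\alpha r^2\big).
\end{equation}
Moreover, $[aw]_m\le c\|a\|_{\A^\alpha_m}\{|w|_{C^\alpha_x}+\NN(u)\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:geom}(a), $|\wt w(y+lh,\sigma)-\wt{P_Rw}(y,\sigma)|\le c|w|_{C^\alpha_x}R^\alpha$ for $0\le l\le3$. This proves \eqref{prod}. Now take $R=r$. By \eqref{Abel} and Lemma \ref{lem:S0}(b), the integral in \eqref{prod} is bounded by $c[a]_mr^{2+\alpha}\NN(u)$.
\end{proof}

The next result explains the role of the index $m$.

\begin{proposition}\label{prop:time}
For $u\in\X$,
\[
H_3(u)+[Yu]_3+\sum_{i=1}^q\|\de_{x_i}u\|_{C^\alpha}+\|u\|_{C^\alpha}\le c\|u\|_\X .
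\]
For $m=1,2$, the quantities $H_m(u)+\|u\|_\X$ and $[Yu]_m+\|u\|_\X$ are equivalent.
\end{proposition}

\begin{proof}
Normalize $\|u\|_\X=1$. The $\de^\beta u$ are continuous on $\overline S$, by \eqref{tail}. The bound on $H_3(u)$ is in Lemma \ref{lem:Zyg}. The bound on $[Yu]_3$ follows from \eqref{FTC} and Lemma \ref{lem:geom}(a).

Let $0<t-s\le r^2\le1$, and let $F(x)$ be the left-hand side of \eqref{FTC}. Denote by $Z_1$ the gradient of $u$ in $x_1,\dots,x_q$ at $(x,t)$ minus the same gradient at $(E(s-t)x,s)$. Define $Z_2$ in the same way with the Hessian. Let $h'$ be the projection of $h$ on $\R^q$.

For $\|h\|\le2r$ we have $|E(s-t)h-h|\le cr^3$. Hence \eqref{Taylor}, used at both points, gives for $\|h\|\le r$
\begin{align*}
\Delta_hF(x)&=\langle Z_1,h'\rangle+\tfrac12\langle Z_2h',h'\rangle+O(r^{2+\alpha}),\\
\Delta_h^2F(x)&=\langle Z_2h',h'\rangle+O(r^{2+\alpha}).
\end{align*}
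These identities show that $[Yu]_m\le c(1+H_m(u))$.

Conversely, take $r^2=t-s$ and let $h$ range over $V\cap\{\|h\|\le r\}$. We get
\[
|Z_2|\le c(1+[Yu]_2)r^\alpha,\qquad|Z_1|\le c(1+[Yu]_1)r^{1+\alpha}.
\]
Thus $H_m(u)\le c(1+[Yu]_m)$. Finally, $|F|\le r^2$ and $|Z_2|\le c$, so that $|Z_1|\le cr$ in all cases. This bounds $|u|_{Y,\alpha}$ and $|\de_{x_i}u|_{Y,\alpha}$.
\end{proof}

\section{Operators with coefficients depending only on $t$}\label{sec:model}

Fix $u\in\mathcal S^0(S)$. We do not know yet that $u\in\X$, so we truncate the norm at a small scale $\lambda\in(0,1)$:
\[
\phi(r)=r^2\max(r,\lambda)^\alpha,\qquad M=\|u\|_\infty+\sup_{t}\sup_{r>0}\frac{\Omega_3(u(\cdot,t),r)}{\phi(r)} .
\]
By Lemma \ref{lem:S0}(a), $M<\infty$. No constant below depends on $\lambda$, since we use only that
\begin{equation}\label{phi}
\phi(r)\ge r^{2+\alpha},\qquad(r/R)^{2+\alpha}\le\phi(r)/\phi(R)\le(r/R)^2\quad\text{for }r\le R.
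\end{equation}
For $x_0\in\R^N$, $\rho>0$ and a Schwartz function $\chi$, put
\[
\|\chi\|_{(\rho)}=\|\chi\|_{L^1}+\sum_{p=1}^N\rho^{q_p}\|\de_{p}\chi\|_{L^1},\qquad
\|\chi\|_{(x_0,\rho)}=\|\chi\|_{(\rho)}+\int\frac{\|y-x_0\|}\rho|\chi(y)|\,dy .
\]
The weak norm announced in the introduction is
\[
|F|^*_{x_0,\rho}=\sup\Big\{\Big|\int\chi F\,dy\Big|:\ \|\chi\|_{(x_0,\rho)}\le1\Big\}.
\]

\begin{theorem}\label{thm:model}
Let $\overline\LL=\sum_{i,j\le q}\bar a_{ij}\de^2_{x_ix_j}+Y$ satisfy \emph{(H1), (H2)}, with coefficients depending only on time. Let $(x_0,t)\in S$, $0<\rho\le r_0$, $0<\kappa<1$, $\|h\|\le\kappa\rho$ and $s=\max(\tau,t-\rho^2)$. Then
\begin{multline*}
|\Delta_h^3u(x_0,t)|\le c\kappa^3M\phi(\rho)+c\rho^{2+\alpha}\|u(\cdot,\tau)\|_{2+\alpha}\\
+C_\kappa\sup_{s\le\sigma<t}|\Delta_h^3I_{\sigma,t}(\overline\LL u)|^*_{x_0,\rho}.
\end{multline*}
Here $c$ is independent of $\kappa$, $C_\kappa$ depends only on $\kappa,B,\nu$, and the second term is absent if $\tau=-\infty$.
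\end{theorem}

\begin{proof}
Take $t$ as base time, and let $\bar f=\overline\LL u$ and $W=\Delta_h^3\wt u$. Then
\begin{equation}\label{straight}
\de_\sigma\wt u=\operatorname{tr}(\mathsf A(\sigma)D_y^2\wt u)-\wt{\bar f},\qquad
\mathsf A(\sigma)=E(t-\sigma)\begin{pmatrix}(\bar a_{ij}(\sigma))&0\\0&0\end{pmatrix}E(t-\sigma)^T .
\end{equation}
For $s\le\sigma\le t$, let $G(\cdot,\sigma)$ be the Gaussian density with mean $x_0$ and covariance
\[
\Sigma(\sigma)=D_0(\kappa^3\rho)^2+2\int_\sigma^t\mathsf A(\sigma')\,d\sigma' .
\]
It is Lipschitz in $\sigma$, rapidly decreasing in $y$, and solves $\de_\sigma G=-\operatorname{tr}(\mathsf AD_y^2G)$. The coefficients in \eqref{straight} do not depend on $y$, so we may apply $\Delta_h^3$ and test with $G$:
\begin{equation}\label{Duh}
\int G(y,t)W(y,t)\,dy=\int G(y,s)W(y,s)\,dy-\int_s^t\!\!\int G\,\Delta_h^3\wt{\bar f}\,dy\,d\sigma .
\end{equation}
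By \eqref{scal}, the matrix $\widehat\Sigma=D_0(1/\rho)\Sigma D_0(1/\rho)$ satisfies
\begin{equation}\label{cov}
\kappa^{6q_N}\mathrm{Id}\le\widehat\Sigma\le c\,\mathrm{Id},\qquad\rho^2|\de_\sigma\widehat\Sigma|\le c .
\end{equation}
We examine the three terms of \eqref{Duh} in turn.

\textsc{Step I.} Write $W(\cdot,t)=P_\rho W(\cdot,t)+\sum_{j\ge1}W_j$, where
\[
W_j=\Delta_h^3(P_{2^{-j}\rho}-P_{2^{1-j}\rho})u(\cdot,t).
\]
We have $|W(\cdot,t)|\le M\phi(\rho)$. By Lemma \ref{lem:moll}(b) and \eqref{phi},
\[
\|\de^\gamma W_j\|_\infty\le c\,4^{-j}M\phi(\rho)(2^{-j}\rho)^{-\omega(\gamma)} .
\]
Apply \eqref{Bern} with $n=1$ to each term and sum. This gives
\[
|W(y,t)-W(x_0,t)|\le cM\phi(\rho)\|y-x_0\|/\rho .
\]
Since $\int G(y,t)\|y-x_0\|\,dy=c\kappa^3\rho$, the left-hand side of \eqref{Duh} is $\Delta_h^3u(x_0,t)+O(\kappa^3M\phi(\rho))$.

\textsc{Step II.} If $s=\tau$, then $|W(\cdot,s)|\le c\rho^{2+\alpha}\|u(\cdot,\tau)\|_{2+\alpha}$ by Lemma \ref{lem:geom}(a).

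Otherwise $s=t-\rho^2$, and Lemma \ref{lem:geom}(c) gives $\widehat\Sigma(s)\ge c^{-1}\mathrm{Id}$. By \eqref{Bern},
\[
\|\Delta^3_{-h}G(\cdot,s)\|_{L^1}\le c\kappa^3 .
\]
Let $F=\wt u(\cdot,s)$. Then $\Omega_3(F,r)\le cM\phi(r)$ for all $r\ge\rho$. For $r\le1$ this follows from Lemma \ref{lem:geom}(a), and for $r\ge1$ from $\|u\|_\infty\le M$. Lemma \ref{lem:moll} and \eqref{Bern} now yield
\[
\|F-P_\rho F\|_\infty\le cM\phi(\rho),\qquad\|\Delta_h^3P_\rho F\|_\infty\le c\kappa^3M\phi(\rho).
\]
In the term containing $F-P_\rho F$ we move the differences onto $G$. We conclude that
\[
\Big|\int G(y,s)W(y,s)\,dy\Big|\le c\kappa^3M\phi(\rho).
\]

\textsc{Step III.} By \eqref{Abel}, the double integral in \eqref{Duh} equals
\[
\int G(y,s)\,\Delta_h^3I_{s,t}\bar f\,dy+\int_s^t\!\!\int\de_\sigma G\;\Delta_h^3I_{\sigma,t}\bar f\,dy\,d\sigma .
\]
By \eqref{cov}, $\|G(\cdot,s)\|_{(x_0,\rho)}+\rho^2\|\de_\sigma G(\cdot,\sigma)\|_{(x_0,\rho)}\le C_\kappa$. This gives the last term of the estimate.
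\end{proof}

\section{Schauder estimates for operators with coefficients in $\A^\alpha_m$}\label{sec:suff}

\subsection{Freezing the coefficients}

We keep the notation of \S\,\ref{sec:model} and write $\NN=\NN(u)$. Given $(x_0,t)\in S$ and $\rho>0$, we freeze a coefficient $a$ by setting
\begin{equation}\label{frozen}
\bar a(\sigma)=\int a(E(\sigma-t)(x_0+z),\sigma)\,\eta_\rho(z)\,dz .
\end{equation}
This operation preserves (H1). The difference $a-\bar a$ need not be small, but its product with a second derivative of $u$ is small in the weak norm.

\begin{proposition}\label{prop:freeze}
Let $\|a\|_{\A^\alpha_3}\le\Lambda$ and $w=\de^2_{x_ix_j}u$, with $i,j\le q$. For each $\e>0$ there are $\rho_\e,C_\e>0$, depending only on $\e,\alpha,B,\Lambda$, such that
\[
|\Delta_h^3I_{s,t}((a-\bar a)w)|^*_{x_0,\rho}\le(\e M+C_\e\NN)\,\phi(\rho)
\]
whenever $\|h\|\le\rho\le\rho_\e$ and $\max(\tau,t-\rho^2)\le s<t$.
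\end{proposition}

\begin{proof}
Put $b=a-\bar a$. Let $0<\delta<1<L$, to be chosen, and assume $L\rho\le1$. We treat $w-P_{\delta\rho}w$ and $P_{\delta\rho}w$ separately.

In both cases we use the following consequence of Lemma \ref{lem:moll}(a). For any base time $t'$ and $0<R\le1$,
\begin{equation}\label{prim}
\Big\|\int_\sigma^{t'}(\wt a-P_R\wt a)\,d\sigma'\Big\|_\infty=\|(1-P_R)I_{\sigma,t'}a\|_\infty\le cR^{2+\alpha}\quad\text{if }0\le t'-\sigma\le R^2 .
\end{equation}
Note that $a$ is mollified here after the drift has been straightened.

\textsc{Step I: high frequencies.} For $0<r\le\rho/2$ set
\[
u^r=(P_r-P_{2r})u,\qquad w^r=\de^2_{x_ix_j}u^r,\qquad\vartheta=\frac\alpha{3+\alpha},\qquad R=r(\rho/r)^\vartheta .
\]
Then $r\le R\le\rho$, and
\begin{equation}\label{balance}
r/R=(r/\rho)^\vartheta,\qquad R^\alpha(R/r)^2=\rho^\alpha(r/\rho)^\vartheta .
\end{equation}
Consider first an interval $(s',t')\subset(s,t)$ of length at most $R^2$, and use $t'$ as base time. Since $\bar a$ depends only on time,
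\[
\wt b=(\wt a-P_R\wt a)+P_R\wt b .
\]
By Lemma \ref{lem:S0}(b), $|w^r|+r^2|Yw^r|\le c\,\NN$. Hence \eqref{Abel} and \eqref{prim} give
\begin{equation}\label{hh}
\Big\|\int_{s'}^{t'}(\wt a-P_R\wt a)\,\wt{w^r}\,d\sigma\Big\|_\infty\le cR^{2+\alpha}(R/r)^2\NN .
\end{equation}

For the other part we integrate by parts in space. We have
\[
\wt{w^r}=\sum_{p=1}^NE(t'-\sigma)_{pi}\,\de_{y_p}\wt{\de_{x_j}u^r},\qquad|E(t'-\sigma)_{pi}|\le cR^{q_p-1}.
\]
By Lemma \ref{lem:moll}(b) and \eqref{phi}, $|\de_{x_j}u^r|\le crM\phi(\rho)\rho^{-2}$. Also, since $R\le\rho$,
\[
\|\de_{y_p}(\chi P_R\wt b)\|_{L^1}\le cR^{-q_p}\|\chi\|_{(\rho)}
\]
for every Schwartz function $\chi$. Therefore
\begin{equation}\label{lh}
\Big|\int_{s'}^{t'}\!\!\int\chi\,(P_R\wt b)\,\wt{w^r}\,dy\,d\sigma\Big|\le c\,\frac{R^2}{\rho^2}\,\frac rR\,M\phi(\rho)\|\chi\|_{(\rho)} .
\end{equation}
From \eqref{balance}, \eqref{hh} and \eqref{lh},
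\begin{equation}\label{short}
\Big|\int\chi\,I_{s',t'}(bw^r)\,dy\Big|\le c\,\frac{R^2}{\rho^2}\Big(\frac r\rho\Big)^\vartheta(M+\NN)\phi(\rho)\|\chi\|_{(\rho)} .
\end{equation}

Now divide $(s,t)$ into at most $2\rho^2/R^2$ such intervals. Then $I_{s,t}(bw^r)(y)$ is the sum of the terms $I_{s',t'}(bw^r)(E(t'-t)y)$. In each term, a change of variables replaces $\chi$ by $\det E(t-t')\,\chi(E(t-t')\,\cdot)$. By Lemma \ref{lem:geom}(a), this multiplies $\|\chi\|_{(\rho)}$ by at most $c$. Adding the inequalities \eqref{short}, we get
\[
\Big|\int\chi\,I_{s,t}(bw^r)\,dy\Big|\le c\,(r/\rho)^\vartheta(M+\NN)\phi(\rho)\|\chi\|_{(\rho)} .
\]
We apply this to $\Delta^3_{-h}\chi$ and sum over $r=2^{-l}\delta\rho$, $l\ge1$. The series of the $w^r$ converges weakly-$*$ in $L^\infty(S)$ to $w-P_{\delta\rho}w$. Thus
\begin{equation}\label{high}
|\Delta_h^3I_{s,t}(b(w-P_{\delta\rho}w))|^*_{x_0,\rho}\le c\,\delta^\vartheta(M+\NN)\phi(\rho).
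\end{equation}

\textsc{Step II: low frequencies.} Now use $t$ as base time, and set $R=L\rho$ and $Z=\wt{P_{\delta\rho}w}$. Lemma \ref{lem:S0}(b) gives
\begin{equation}\label{Zt}
|Z|+\rho^2|\de_\sigma Z|\le c\,\delta^{-2}\NN .
\end{equation}
By Lemma \ref{lem:moll}(c) and \eqref{phi}, $|\de_{x_p}P_{\delta\rho}w|\le cM\phi(\rho)\rho^{-2}(\delta\rho)^{-q_p}$. Together with Lemma \ref{lem:geom}(a), this gives
\begin{equation}\label{Zx}
|\Delta_{lh}Z|\le c\,\delta^{-q_N}M\phi(\rho)\rho^{-2},\qquad l=1,2,3 .
\end{equation}
Split $\wt b=b_1+b_2$, where
\[
b_1(y,\sigma)=\int\big[P_R\wt a(y,\sigma)-P_R\wt a(x_0+z,\sigma)\big]\eta_\rho(z)\,dz .
\]
Then $b_2$ is given by the same formula with $\wt a-P_R\wt a$ in place of $P_R\wt a$. By \eqref{Bern} and \eqref{prim},
\begin{equation}\label{b12}
|b_1(y,\sigma)|\le\frac cL\Big(1+\frac{\|y-x_0\|}\rho\Big),\qquad\Big\|\int_\sigma^tb_2\,d\sigma'\Big\|_\infty\le c(L\rho)^{2+\alpha}.
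\end{equation}
Omitting the variable $\sigma$, we have the identity
\[
\Delta_h^3(\wt bZ)(y)=Z(y)\,\Delta_h^3\wt a(y)+\sum_{l=1}^3(-1)^{3-l}\binom3l(b_1+b_2)(y+lh)\,\Delta_{lh}Z(y).
\]
Integrate it over $(s,t)$. The time primitives of $\Delta_h^3\wt a$ and $b_2$ are $O((L\rho)^{2+\alpha})$, so we estimate the terms containing them by \eqref{Abel} and \eqref{Zt}. The terms containing $b_1$ are estimated directly by \eqref{Zx} and \eqref{b12}. The result is
\begin{equation}\label{lowfreq}
|\Delta_h^3I_{s,t}(bP_{\delta\rho}w)|^*_{x_0,\rho}\le c\big\{L^{2+\alpha}\delta^{-2}\NN+L^{-1}\delta^{-q_N}M\big\}\phi(\rho).
\end{equation}

Add \eqref{high} and \eqref{lowfreq}. Choose first $\delta$ small and then $L$ large, so that the coefficient of $M$ is at most $\e$. Finally, set $\rho_\e=1/L$.
\end{proof}

\subsection{Global estimates in space and time}

\begin{proof}[Proof of Theorem \ref{thm:suff}(1)]
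Let $D$ be the quantity in braces in the statement. We may assume $D<\infty$. Put $f^\circ=\sum a_{ij}\de^2_{x_ix_j}u+Yu$. Lemma \ref{lem:prod} and \eqref{low}, applied to the lower order terms, give
\[
[f^\circ]_3\le c(D+\NN).
\]
For $(x_0,t)\in S$ and small $\rho$, apply Theorem \ref{thm:model} with the coefficients \eqref{frozen}. Then
\[
\overline\LL u=f^\circ-\sum_{i,j=1}^q(a_{ij}-\bar a_{ij})\de^2_{x_ix_j}u .
\]
We estimate the sum by Proposition \ref{prop:freeze} with $\e=\kappa^3/C_\kappa$. Taking the supremum over $x_0$ and $h$, we find $\rho'_\kappa,C'_\kappa>0$ such that
\[
\Omega_3(u(\cdot,t),\kappa\rho)\le\big\{c\kappa^3M+C'_\kappa(D+\NN)\big\}\phi(\rho)\qquad\text{for }\rho\le\rho'_\kappa .
\]
By \eqref{phi}, $\phi(\rho)\le\kappa^{-2-\alpha}\phi(\kappa\rho)$. At scales larger than $\kappa\rho'_\kappa$ we use $\Omega_3\le8\|u\|_\infty$. Hence
\[
M\le c\kappa^{1-\alpha}M+C''_\kappa(D+\NN).
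\]
Fix $\kappa$ with $c\kappa^{1-\alpha}\le1/2$. Since $M$ is finite, $M\le c(D+\NN)$. The right-hand side is finite and independent of $\lambda$. Letting $\lambda\to0$, we obtain $u\in\X$ and
\[
\|u\|_\X\le c(D+\NN).
\]
The identity $Yu=\LL u-\sum a_\beta\de^\beta u$ and \eqref{interp} give $\NN\le\e\|u\|_\X+C_\e D$ for every $\e>0$. Therefore $\|u\|_\X\le cD$.

The same identity, with Lemmas \ref{lem:Zyg} and \ref{lem:prod}, now gives $[Yu]_m\le cD$. The remaining terms are bounded by Proposition \ref{prop:time}.
\end{proof}

\subsection{The Cauchy problem}

\begin{proof}[Proof of Theorem \ref{thm:suff}(2)]
\textsc{Step I.} Let $u\in\mathcal S^0(S)$ solve \eqref{CP}. Set $D'=\|f\|_{\A^\alpha_m}+\|g\|_{2+\alpha}$, and let $U(t)$ be the supremum of $|u|$ on $\R^N\times[\tau,t]$. The constant in part (1) is the same on all the strips $S_{\tau,t}$. Thus \eqref{FTC} gives
\[
U(t)\le U(s)+c(t-s)(D'+U(t))\qquad\text{for }\tau\le s<t\le T.
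\]
So $U(t)\le2U(s)+D'$ if $t-s\le1/(2c)$. Finitely many steps give $\|u\|_\infty\le CD'$. This proves the estimate and uniqueness.

\textsc{Step II.} We solve \eqref{CP} for $\LL_0=\sum_{i\le q}\de^2_{x_i}+Y$ and $f\in\A^\alpha_3$. With base time $T$, define $f^\e$ by $\wt{f^\e}=\wt f*\eta_\e$, and put $g^\e=g*\eta_\e$. Each $I_{s,t}f^\e$ is an average of translates of $I_{s,t}f$. Hence $\|f^\e\|_{\A^\alpha_3}\le\|f\|_{\A^\alpha_3}$, and likewise $\|g^\e\|_{2+\alpha}\le\|g\|_{2+\alpha}$.

Let $\mathsf A$ be the matrix in \eqref{straight} for $\LL_0$, and let $\Gamma_{s,\sigma}$ be the centered Gaussian measure with covariance $2\int_s^\sigma\mathsf A$. The mollified data have bounded space derivatives of all orders. So the formula
\[
\wt{u^\e}(\cdot,\sigma)=\Gamma_{\tau,\sigma}*\big[g^\e(E(\tau-T)\,\cdot)\big]-\int_\tau^\sigma\Gamma_{s,\sigma}*\wt{f^\e}(\cdot,s)\,ds
\]
defines a solution $u^\e\in\mathcal S^0(S)$ with these data. By Step I, the $u^\e$ are bounded in $\X$ and in $C^\alpha(S)$. A subsequence converges locally uniformly on $\overline S$ to some $u\in\X$, which solves \eqref{CP} for $\LL_0$.

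\textsc{Step III.} For $0\le\theta\le1$, consider the maps
\[
\X\ni u\mapsto\big((1-\theta)\LL_0u+\theta\LL u,\ u(\cdot,\tau)\big)\in\A^\alpha_3(S)\times\mathcal C^{2+\alpha}.
\]
They are bounded, by Lemma \ref{lem:prod} and Proposition \ref{prop:time}. They are bounded below uniformly in $\theta$, by Step I. The map with $\theta=0$ is onto, by Step II. By the method of continuity \cite[Theorem 5.2]{GT}, the map with $\theta=1$ is onto as well. Since $\A^\alpha_m\subset\A^\alpha_3$, the proof is complete.
\end{proof}

\section{Necessity of the condition}\label{sec:nec}

We first show that, on the whole space, diffusive increments suffice to test membership in $\A^\alpha_3$.

\begin{proposition}\label{prop:V}
If $f\in L^\infty(\R^{N+1})$ satisfies \eqref{A} with $m=3$ for all $h\in V$, then $[f]_3\le c(K+\|f\|_\infty)$.
\end{proposition}

\begin{proof}
Let $0<t-s\le r^2\le1$ and $F=I_{s,t}f$. For $r\le\rho\le1/2$ and $0\le\theta\le\rho^2$,
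\[
F(E(-\theta)x)=I_{s,t+\theta}f(x)-I_{t,t+\theta}f(x).
\]
Both time intervals on the right have length at most $(2\rho)^2$. Hence
\[
\|\Delta^3_{E(-\theta)v}F\|_\infty\le2K(2\rho)^{2+\alpha}\qquad\text{for }v\in V,\ \|v\|\le\rho .
\]
Lemma \ref{lem:hor} gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Theorem \ref{thm:suff} shows that (i) implies (ii), which clearly implies (iii). For $m=3$, (i) and (iv) are equivalent by Proposition \ref{prop:V}. It remains to deduce (i) from (iii). In this proof the constants may depend on $C$ and on $\max\|a_\beta\|_\infty$.

\textsc{Step I: test solutions.} Fix $\psi\in C_0^\infty(\R^N)$ equal to $1$ near the origin. For $z\in\R^N$ and $\omega(\beta_0)\le2$, let
\[
g(x)=\psi(x-z)\frac{(x-z)^{\beta_0}}{\beta_0!},\qquad\text{so that}\qquad\de^\beta g(z)=\delta_{\beta\beta_0}.
\]
Let $\mathcal U_s$ be the family of solutions given by (iii) for these data and for the initial time $s$.

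For $u\in\mathcal U_s$ we have $H_m(u)\le c$. One-dimensional interpolation bounds $\de_{x_1}u,\dots,\de_{x_q}u$, and the equation then bounds $Yu$. By Lemma \ref{lem:S0}(a) and \eqref{low},
\begin{equation}\label{unif}
\NN(u)+\sum_\beta\|\de^\beta u\|_{C^\alpha_x}\le c\qquad\text{for all }s\in\R,\ u\in\mathcal U_s .
\end{equation}

\textsc{Step II: from the solutions to the coefficients.} We claim that there is $r_1>0$ with the following property. Fix $n\in\{1,2,3\}$, $t\in\R$ and $\|h\|\le r\le r_1$. If
\begin{equation}\label{hyp}
\|\Delta_h^nI_{s,t}(Yu)\|_\infty\le Kr^{2+\alpha}\qquad\text{for all }s\in[t-r^2,t),\ u\in\mathcal U_s,
\end{equation}
then
\[
\Theta:=\max_\beta\sup_{t-r^2\le s<t}\|\Delta_h^nI_{s,t}a_\beta\|_\infty\le c(K+1)r^{2+\alpha}.
\]

To prove this, note first that $\Theta\le cr^2<\infty$. Let $L>1$ and $R=Lr\le1$. For $u\in\mathcal U_s$, insert $Yu=-\sum a_\beta\de^\beta u$ in \eqref{hyp}. Apply \eqref{prod} to each product, and then \eqref{Abel}. By \eqref{unif} and Lemma \ref{lem:S0}(b), the last integral in \eqref{Abel} is at most $cr^2R^{-2}\Theta$. Thus, for a.e.\ $y$,
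\[
\Big|\sum_\beta(P_R\de^\beta g)(E(s-t)y)\,\Delta_h^nI_{s,t}a_\beta(y)\Big|\le Kr^{2+\alpha}+cR^\alpha r^2+cL^{-2}\Theta .
\]
On the set where $\|E(s-t)y-z\|<r$, the first factor in the sum is $\delta_{\beta\beta_0}+O(R^\alpha)$. Since $\Theta\le cr^2$, we obtain, a.e.\ on that set,
\[
|\Delta_h^nI_{s,t}a_{\beta_0}(y)|\le(K+cL^\alpha)r^{2+\alpha}+cL^{-2}\Theta .
\]
Let $z$ run through a countable dense set, and take the supremum over $s$ and $\beta_0$. The left-hand side becomes $\Theta$. Choose $L$ with $cL^{-2}\le1/2$ and put $r_1=1/L$. The claim follows.

\textsc{Step III: conclusion.} For $u\in\mathcal U_s$, \eqref{FTC} reads
\[
I_{s,t}(Yu)=g(E(s-t)\,\cdot)-u(\cdot,t).
\]
Let $h\in V$ and $\|h\|\le r$. The third difference of the first term is $O(r^3)$. That of the second is $O(r^{2+\alpha})$, because $H_3(u)\le c$; by continuity of $u$, this holds for every $t$. So \eqref{hyp} holds with $n=3$ for these $h$.

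By Step II the coefficients satisfy (iv), the range $r_1\le r\le1$ being trivial. By Proposition \ref{prop:V} they belong to $\A^\alpha_3$. This settles the case $m=3$.

Let now $m=1$ or $2$. We can apply Theorem \ref{thm:suff} with index $3$, which gives $\|u\|_\X\le c$ for $u\in\mathcal U_s$. Since also $H_m(u)\le c$, Proposition \ref{prop:time} yields $[Yu]_m\le c$. Hence \eqref{hyp} holds with $n=m$ for all $h\in\R^N$ with $\|h\|\le r$. A second use of Step II gives $a_\beta\in\A^\alpha_m$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Coefficients measurable in the position variable}

\begin{proof}[Proof of Corollary \ref{cor}]
With $\ell=t-s$, the drift integral of a function $f(v,y)$ is
\[
I_{s,t}f(v,y)=\int_0^\ell f(v,y+\theta v)\,d\theta .
\]
By Theorem \ref{thm:char}, it is enough to show two things: $a\in\A^\alpha_3$ implies the condition on $a(0,\cdot)$, and this condition implies $a\in\A^\alpha_1$.

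Suppose $a\in\A^\alpha_3$. Use \eqref{A} with $h=(0,\pm r^3)$ and $\ell=r^2$. As $v\to0$, $I_{s,t}a(v,\cdot)\to\ell\,a(0,\cdot)$ in $L^1_{\rm loc}(\R)$. Hence the function $(v,y)\mapsto a(0,y)$ belongs to $\mathcal C^\alpha$, and Lemma \ref{lem:Zyg} gives the condition.

Conversely, assume the condition. Then $(v,y)\mapsto a(0,y)$ is in $C^\alpha_x\subset\A^\alpha_1$. It remains to treat $f(v,y)=a(v,y)-a(0,y)$, for which $|f|\le K|v|^\alpha$. Let $|v-v'|\le r$, $|y-y'|\le r^3$ and $\ell\le r^2$.

If $|v|\le2r$, both $I_{s,t}f(v,y)$ and $I_{s,t}f(v',y')$ are $O(Kr^{2+\alpha})$. If $|v|>2r$, replace $f(v',\cdot)$ by $f(v,\cdot)$ in the second integral, with an error at most $Kr^{2+\alpha}$. Let $\Phi$ be a primitive of $f(v,\cdot)$; its Lipschitz constant is at most $K|v|^\alpha$. Since $|v'|\ge|v|/2$, the remaining difference satisfies
\begin{align*}
\Big|\frac{\Phi(y+\ell v)-\Phi(y)}v-\frac{\Phi(y'+\ell v')-\Phi(y')}{v'}\Big|&\le\frac{3K|v|^\alpha r^3}{|v'|}+\frac{K|v|^\alpha\ell r}{|v'|}\\
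&\le8K|v|^{\alpha-1}r^3\le8Kr^{2+\alpha}.
\end{align*}
Thus $f\in\A^\alpha_1$.
\end{proof}

\subsection{Uniformly parabolic operators}

Let $N=q=1$ and $B=0$. For $f(x,t)=\sin(\xi x)\sin(\zeta t)$, with $\xi\ge1$ and $\zeta\ge\xi^2$, Definition \ref{def:A} gives
\[
[f]_m\simeq\sup_{0<r\le1}r^{-2-\alpha}\min(1,\xi r)^m\min(r^2,1/\zeta).
\]
That is,
\[
[f]_1\simeq\xi\zeta^{(\alpha-1)/2},\qquad[f]_2\simeq\xi^2\zeta^{\alpha/2-1},\qquad[f]_3\simeq\xi^{2+\alpha}\zeta^{-1}.
\]
Take $\zeta=\xi^{4/(2-\alpha)}$, or $\zeta=\xi^{2+\alpha}$, and let $\xi\to\infty$. We see that the norms of the three spaces are pairwise inequivalent. By the open mapping theorem, $\A^\alpha_1\subsetneq\A^\alpha_2\subsetneq\A^\alpha_3$.

Next, let $\xi_j=2^{4^j}$, $\zeta_j=\xi_j^{2/(1-\alpha)}$ and
\[
a(x,t)=2+\sum_{j\ge1}2^{-j}\sin(\xi_jx)\sin(\zeta_jt).
\]
Then $1\le a\le3$ and $a\in\A^\alpha_1$, so all the estimates of Theorem \ref{thm:suff} hold for $a\,\de_x^2-\de_t$.

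However, for a.e.\ $t$ the function $a(\cdot,t)$ is not even Dini continuous. Indeed, its Fourier coefficients show that its modulus of continuity $\varpi_t$ satisfies
\[
\varpi_t(\pi/\xi_j)\ge c^{-1}2^{-j}|\sin\zeta_jt| .
\]
Dini continuity would imply $\varpi_t(r)\log(1/r)\to0$ as $r\to0$, and hence $\sin\zeta_jt\to0$. This can happen only on a null set, because $\int_A\sin^2(\zeta_jt)\,dt\to|A|/2$ for every set $A$ of finite measure.

\end{document}
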